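\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bootstrap percolation in Euclidean space]{Metastability thresholds for bootstrap percolation in Euclidean space}
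\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical case of Gravner and Griffeath's threshold growth model in $\R^d$, in which a point becomes active once more than half of the unit ball around it is active. The initial set is a Poisson collection of balls of intensity $\lambda\to0$. For the nearest-neighbor majority rule on $\Z^d$ the critical length is a tower of $d-1$ exponentials. We prove that in $\R^d$ it is a single exponential, whose exponent has order $\lambda^{1-d}$ for $d\ge4$ and $\lambda^{-2}(\log\lambda^{-1})^3$ for $d=3$. For $d\geq4$ and balls of any sufficiently small fixed radius, we prove that the threshold is sharp and evaluate it in closed form.

The same formula gives the sharp threshold for majority bootstrap percolation of range $k$ and density $p\to0$ on $\Z^d$, for every $d\ge2$, provided that $kp\to\infty$. When $kp$ is small, the critical length is at least doubly exponential in $k^{d-1}$.
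\end{abstract}

\maketitle

\section{Introduction and statement of results}

In bootstrap percolation each site of $\Z^d$ is initially active with a small probability $p$, and a site becomes permanently active as soon as enough of its neighborhood is active. Aizenman and Lebowitz \cite{AL} studied the process as a model of metastability. A box of side $L$ stays almost empty until $L$ reaches a very large {\it critical length} $L_c$, beyond which the box contains a rare droplet that invades everything.

Holroyd \cite{Hol} found the first sharp threshold, $\log L_c\sim\pi^2/(18p)$, for the two-neighbor rule on $\Z^2$. Holroyd, Liggett, and Romik \cite{HLR} extended it to {\it $k$-percolation}, where the neighborhood is a cross with arms of length $k-1$ and $k$ active sites are required. Building on work of Gravner and Holroyd \cite{GH}, Bringmann and Mahlburg then estimated the probability that a single droplet never stops.

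\begin{theorem*}[Theorem 1.1 in \cite{BM}]
For local $k$-percolation with $1-p=e^{-s}$ and $s$ sufficiently small,
\[
c\,s^{-\frac12}\le\log\Prob(\text{indefinite growth})+\frac{2\pi^2}{3k(k+1)s}\le C s^{-\frac12}\left(\log s^{-1}\right)^{\frac52}.
\]
\end{theorem*}

Much finer estimates are now available for the nearest-neighbor planar models \cite{HM,HT,HMT}. The dependence on the dimension is far stronger than the dependence on $k$. After work of Cerf and Cirillo \cite{CC} and Cerf and Manzo \cite{CM}, it was determined by Balogh, Bollob\'as, Duminil-Copin, and Morris. We quote the case of the majority rule.

\begin{theorem*}[\cite{BBDM}]
If a site of $\Z^d$ requires $d$ of its $2d$ nearest neighbors, then the $(d-1)$-fold iterated logarithm of $L_c$ is asymptotic to a positive constant times $p^{-1}$.
\end{theorem*}

Balister, Bollob\'as, Morris, and Smith \cite{BBMS} showed that all critical lattice rules of finite range are classified by the heights of such towers. These results come from a feature of the lattice: droplets have flat facets, and a new layer must be nucleated on each facet by a process of lower dimension. Classical nucleation theory describes a different mechanism, in which a round droplet balances surface tension against a bulk force. That picture was confirmed for the planar Ising model by Schonmann and Shlosman \cite{SS}. The comparison raises two questions.
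\begin{itemize}
\item Do the towers persist when the lattice is removed?
\item Is there then a sharp threshold, and what determines it?
\end{itemize}

A lattice-free model was introduced by Gravner and Griffeath \cite{GG}. A point of $\R^d$ joins the active set when the active volume in its neighborhood exceeds a threshold. Take the neighborhood to be the unit ball, of volume $\omega_d$. For thresholds below $\omega_d/2$ a large ball grows without help, and \cite{GG} gives the limiting shape. For thresholds above $\omega_d/2$ a large vacant ball is never entered. We treat the remaining, critical, value.

Write $B(x,r)$ for the open ball, and $B_r:=B(0,r)$. One step of the growth replaces an open set $E$ by
\begin{equation}\label{E:rule}
E\cup\{m_E>0\},\qquad\text{where}\quad m_E(x):=|E\cap B(x,1)|-\frac{\omega_d}2 .
\end{equation}
Let $[E]$ be the union of all the iterates. Fix $a>0$, call the balls $B(z,a)$ {\it seeds}, and put $A(S):=\bigcup_{z\in S}B(z,a)$. For a Poisson process $\Pi$ of intensity $\lambda$, define
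\[
I(L):=\Prob\big(B_{L/2}\subset[A(\Pi\cap B_L)]\big).
\]
Our first result shows that the towers disappear.

\begin{theorem}\label{T:order}
Let $d\ge3$ and $a>0$, and set
\[
\Phi:=\begin{cases}\lambda^{-2}\left(\log\lambda^{-1}\right)^3&\text{if }d=3,\\ \lambda^{1-d}&\text{if }d\ge4.\end{cases}
\]
There are positive constants $c_1,c_2$ such that, as $\lambda\to0$, we have $I(e^{t\Phi})\to0$ for $0<t<c_1$, and $I(e^{t\Phi})\to1$ for $t>c_2$.
\end{theorem}

For the second question, define
\[
\sigma:=\frac{\omega_{d-1}}{d+1},\qquad\Theta_d(W):=\frac{\omega_d}{d(d-1)^2}\left(\frac{(d-1)\sigma}{W}\right)^d.
\]

\begin{theorem}\label{T:sharp}
For each $d\ge4$ there is $a_0>0$ such that the following holds. Fix $0<a\le a_0$, and let $W=\omega_d^2a^d(1-a^d)$. Then, as $\lambda\to0$,
\[
I\left(\exp\left(t\lambda^{1-d}\right)\right)\to\begin{cases}0&\text{if }0<t<\Theta_d(W),\\1&\text{if }t>\Theta_d(W).\end{cases}
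\]
\end{theorem}

\begin{remark}
The constant can be read as follows. The rule has surface tension $\sigma$, and each seed supplies energy $W$. A ball therefore grows on its own once its radius exceeds $R=(d-1)\sigma/(\lambda W)$. To reach that size, it needs the density of seeds to be raised to $\lambda R/|x|$ throughout $B_R$. This has probability about $\exp(-\lambda|B_R|/(d-1)^2)$, and there are about $L^d$ places to try.
\end{remark}

\begin{remark}
We do not determine a sharp constant for $d=3$ or for large seeds. We also do not treat \eqref{E:rule} in the plane, where it resembles the iterated convex hull process of \cite{MRV,EV}.
\end{remark}

The same threshold appears on the lattice when the range is large. Let $k$ be an integer and $\cN:=\{y\in\Z^d:0<|y|<k\}$. A site $x$ becomes active when at least half of $x+\cN$ is active. Let the sites of $\Z^d\cap B_L$ be initially active independently with probability $p$, and let $I_k(L)$ be the probability that all of $\Z^d\cap B_{L/2}$ becomes active.

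\begin{theorem}\label{T:lattice}
Fix $d\ge2$, and let $p\to0$ and $k\to\infty$.
\begin{enumerate}
\item If $kp\to\infty$, then $I_k\left(\exp\left(tk^dp^{1-d}\right)\right)$ tends to $0$ for $0<t<\Theta_d(\omega_d)$, and to $1$ for $t>\Theta_d(\omega_d)$.
\item There is $c>0$ such that if $kp\le c$, then $I_k(L)\to0$ uniformly for $L\le\exp\left(\exp\left(ck^{d-1}\right)\right)$.
\end{enumerate}
\end{theorem}

For example, part (1) gives $\log L_c\sim2k^2/(9\pi p)$ on $\Z^2$ and $\log L_c\sim3\pi k^3/(512p^2)$ on $\Z^3$.

The proofs have three components. First, the growth decreases a nonlocal perimeter, of the kind used by Esedo\u{g}lu and Otto \cite{EO} for threshold dynamics. This is a form of the familiar perimeter argument in bootstrap percolation. We combine it with the merging process of \cite{AL} and with rearrangement, and find that no way of assembling a droplet is cheaper than radial growth. Radial density profiles were used by Falgas-Ravry and Sarkar \cite{FS} to construct outbreaks on random geometric graphs.

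Second, we must show that a growing ball recovers the {\it whole} energy of each small seed. We construct an exact family of equilibrium interfaces passing through one seed, and then superpose their far fields. The idea that weak isolated defects cause no hysteresis goes back to Joanny and de Gennes \cite{JdG}. Barriers assembled from single defects appear in work on pinning by Dirr, Dondl, and Scheutzow \cite{DDS} and by Feldman and Kim \cite{FK}.

Third, when $d=3$ an isolated seed supplies energy only $O(1/\log\lambda^{-1})$. We prove this by translating a perimeter-minimizing hull with a logarithmic cutoff. This is the Mermin--Wagner device, which Cinti, Serra, and Valdinoci \cite{CSV} applied to nonlocal perimeters with smoother kernels. Our kernel is discontinuous, and we use the decay of its Fourier transform in place of smoothness.

Section \ref{S:geometry} contains the deterministic tools, and Section \ref{S:prob} contains two large deviation estimates. We bound $I(L)$ from below in Section \ref{S:lower} and from above in Section \ref{S:upper}, which proves Theorems \ref{T:order} and \ref{T:sharp}. Theorem \ref{T:lattice} is proved in Section \ref{S:lattice}.

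\section{Geometric results}\label{S:geometry}

\subsection{Definitions and notation}
Throughout, $n:=d-1$ and $\ell:=\log\lambda^{-1}$. Positive constants $c,C$ may depend on $d$, $a$, and other fixed parameters, but not on $\lambda$, $p$, $k$, or $L$.

An open set $E$ is {\it stable} if $m_E\le0$ outside $E$. For open $E$, the set $[E]$ is the smallest stable set containing $E$. Open convex sets are stable, and so is any union of stable sets whose mutual distances are at least $2$.

Let $J(X,Y)$ be the measure of $\{(x,y)\in X\times Y:|x-y|<1\}$, and put
\[
\Per(E):=J(E,E^c),\qquad W:=\Per(B_a).
\]
For $a\le1/2$ this agrees with the value of $W$ in Theorem \ref{T:sharp}. For bounded measurable sets, direct expansion gives
\begin{align}
\Per(E\cup G)&=\Per(E)-2\int_Gm_E-J(G,G)&&\text{if }G\subset E^c,\label{E:add}\\
\Per(E\setminus G)&=\Per(E)+2\int_Gm_E-J(G,G)&&\text{if }G\subset E,\label{E:remove}
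\end{align}
as well as
\begin{equation}\label{E:submod}
\Per(E\cup F)+\Per(E\cap F)\le\Per(E)+\Per(F).
\end{equation}
Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} implies that balls maximize $J(E,E)$ among sets of given volume. Hence, if $|E|=|B_r|$,
\begin{equation}\label{E:iso}
\Per(E)\ge\Per(B_r)=\int_{|w|<1}|B_r\setminus(B_r+w)|\,dw\sim\sigma d\omega_dr^n\qquad\text{as }r\to\infty.
\end{equation}

\subsection{Droplets}

\begin{definition}
A bounded set $E$ is a {\it droplet} with finite nonempty seed set $S$ if $E=A(S)\cup\{m_E>0\}$ and $E+B_1$ is connected.
\end{definition}

Droplets are stable, and a single seed is a droplet. Below, {\it unit cubes} are those of the standard tiling.

\begin{lemma}\label{L:boundary}
If $E$ is a droplet and $X\subset\R^d$, then $X\cap\partial E$ meets at most $CJ(E,(X+B_2)\setminus E)$ unit cubes. In particular, $\partial E$ meets at most $C\Per(E)$ unit cubes, and $E$ has diameter at most $C\Per(E)$.
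\end{lemma}

\begin{proof}
Let $x\in\partial E$. Then $m_E(x)\le0$, and either $m_E(x)=0$ or $x$ lies on the boundary of a seed. So both $E$ and $E^c$ have measure at least $c$ in $B(x,1)$. Since $m_E$ is Lipschitz, uniformly in $E$, the same holds with $c/2$ in $B(y,1)$ for all $y$ in a ball of fixed small radius around $x$. Thus $J(E\cap B(x,2),B(x,2)\setminus E)\ge c'$, and the count follows by bounded overlap. For the diameter, note that every slab of width $2$ separating two points of $E$ meets $E$, and therefore meets $\partial E$.
\end{proof}

Droplets can be approximated from outside by the members of a small family.

\begin{lemma}\label{L:cover}
Let $N\to\infty$, and let $Q$ be a cube of side $N^2$. There is a family $\cD$ of sets, with $\log\#\cD=o(N)$, that has the following property. If $E_1,E_2,\ldots\subset Q$ are at most $\log^2N$ droplets and $\sum\Per(E_i)\le N$, then some $D\in\cD$ contains every $E_i$ and satisfies
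\[
|D|\le\sum|E_i|+o\big(N^{d/n}\big).
\]
\end{lemma}

\begin{proof}
Group the unit cubes into {\it blocks} of side $M:=\lceil\log^4N\rceil$. For a droplet $E$, let $X$ be the set of unit cubes that meet $E+B_1$, and let $D(E)$ be the union of the blocks that meet $E+B_1$. A block of $D(E)$ either lies in $E$ or is within distance $1$ of $\partial E$. By Lemma \ref{L:boundary}, we have $|D(E)|\le|E|+CM^d\Per(E)$, and $X$ has at most $C\Per(E)$ boundary faces. So $D:=\bigcup D(E_i)$ has the required volume.

If $E+B_1$ has diameter at most $M$, then the boundary of $D(E)$ consists of at most $C$ block faces. Otherwise, take a block of $D(E)$ that is adjacent to a block outside $D(E)$, and consider the concentric cube of side $5M$. By connectedness it contains at least $cM$ members of $X$, and it contains at least $M^d$ non-members. In a discrete cube, a set and its complement that both have at least $j$ elements are separated by at least $cj^{n/d}$ faces \cite{BL}. So this cube contains at least $cM^{1/2}$ boundary faces of $X$.

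It follows that the boundary of $D$ consists of at most $CN/\log^2N$ block faces. They determine $D$, and each has at most $N^{3d}$ possible positions.
\end{proof}

\subsection{A comparison principle}
Choose orthonormal coordinates $(x,y)\in\R^n\times\R$. For $w\in\R^n$ with $|w|<1$, let $\tau_w(t)$ be the truncation of $t$ to the interval $|t|\le\sqrt{1-|w|^2}$. For a continuous function $v$, set
\[
\cM v(x):=\int_{|w|<1}\tau_w\big(v(x+w)-v(x)\big)\,dw,\qquad\cL v(x):=\int_{|w|<1}\big(v(x+w)-v(x)\big)\,dw .
\]
If $E$ is the region below the graph of $v$, then $m_E(x,v(x))=\cM v(x)$. A seed centered at $z$ adds to this the amount
\[
\cS_zv(x):=\big|B(z,a)\cap B((x,v(x)),1)\cap\{(x',y):y>v(x')\}\big|.
\]

Let $\cQ:=\cM-\cL$ and $\osc_xv:=\sup_{|w|<1}|v(x+w)-v(x)|$. The function $t-\tau_w(t)$ is $1$-Lipschitz, and it vanishes unless $1-|w|^2<t^2$. Therefore
\begin{equation}\label{E:Q}
|\cQ v(x)-\cQ\tilde v(x)|\le C(\osc_xv+\osc_x\tilde v)^2\osc_x(v-\tilde v).
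\end{equation}
Note that $\int_{|w|<1}|w|^2dw=n\sigma$. If $v$ is twice continuously differentiable on $B(x,1)$, then the mean value inequality and \eqref{E:Q} give
\begin{equation}\label{E:subharm}
\cM v(x)\ge\frac\sigma2\inf_{B(x,1)}\Delta v-C(\osc_xv)^3 .
\end{equation}

The {\it height function} of a stable set $E$ is $u(x):=\inf\{y\ge-10:(x,y)\notin E\}$. It is lower semicontinuous.

\begin{lemma}\label{L:slide}
Let $E$ be stable, with height function $u$. Let $\Omega'\subset\R^n$ be a compact set containing $\Omega+B_1$, and let $v_t:\Omega'\to[-9,\infty)$, for $0\le t\le1$, be jointly continuous. Suppose that $v_0<u$ on $\Omega'$, and that $v_t<u$ on $\Omega'\setminus\Omega$ for all $t$. Suppose also that for every $t$ and every $x\in\Omega$, either
\begin{enumerate}
\item[(a)] $\cM v_t(x)\ge0$, or
\item[(b)] $\cM v_t(x)+\cS_zv_t(x)>0$ for some $z$ with $B(z,a)\subset E$.
\end{enumerate}
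Then $v_1<u$ on $\Omega'$.
\end{lemma}

\begin{proof}
Otherwise there is a least $t>0$ such that $v_t\ge u$ somewhere. Then $v_t\le u$, and $\{v_t=u\}$ is a compact subset of $\Omega$. Choose a point $x$ in it with smallest first coordinate. The point $X=(x,v_t(x))$ is not in $E$, so $m_E(X)\le0$. On the other hand, $E$ contains the part of $B(X,1)$ below the graph of $v_t$. This rules out (b). At nearby $x'$ with smaller first coordinate, the graph lies in the open set $E$. Hence $m_E(X)>\cM v_t(x)$, which rules out (a).
\end{proof}

\subsection{The response to one seed}
Let $\Gamma$ be the Newtonian potential on $\R^n$, so that $-\Delta\Gamma=\delta_0$. We write $\Gamma(T)$ for its value at radius $T$, and abbreviate $\cS_{(0,h)}$ to $\cS_h$. The next result describes the equilibrium of a horizontal interface with a seed at height $h$. Part (3) is the source of the constant in Theorem \ref{T:sharp}.

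\begin{proposition}\label{P:cell}
For $d\ge4$ there is $a_0\in(0,1/2]$ such that the following holds for all $a\le a_0$ and $0<\theta<1$. There are jointly continuous functions $\phi_h:\R^n\to[-1,1]$ and a continuous function $q(h)\ge0$, both vanishing for $|h|\ge2$, such that
\begin{enumerate}
\item $\cM\phi_h+\theta\cS_h\phi_h=0$ on $\R^n$;
\item $|\phi_h(x)-q(h)\Gamma(x)|\le C|x|^{1-n}$ for $|x|\ge1$;
\item $\int_\R q(h)\,dh\ge\theta W/\sigma$.
\end{enumerate}
\end{proposition}

We first invert $\cL$. For the rest of this section, constants depend only on $d$. For continuous $f$ on $\R^n$, put $\|f\|:=\sup_x(1+|x|)^{n+2}|f(x)|$.

\begin{lemma}\label{L:green}
Let $n\ge3$. There is a linear operator $\cG$ such that, when $\|f\|<\infty$, the function $\cG f$ is continuous, $-\cL\cG f=f$, $|\cG f|\le C\|f\|$, and
\begin{equation}\label{E:green}
\Big|\cG f(x)-\frac2\sigma\Gamma(x)\int f\Big|\le C\|f\|\,|x|^{1-n}\qquad\text{for }|x|\ge1.
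\end{equation}
In particular, $|\cG f(x)|\le C\|f\|(1+|x|)^{2-n}$ and $\osc_x\cG f\le C\|f\|(1+|x|)^{1-n}$.
\end{lemma}

\begin{proof}
Let $\chi$ be the uniform probability density on the unit ball of $\R^n$. The symbol of $-\cL$ is $\omega_n(1-\hat\chi)=\frac\sigma2|\xi|^2+O(|\xi|^4)$. It is an analytic function of $|\xi|^2$, and it is bounded away from zero outside any neighborhood of the origin. Let $\cG$ have the multiplier
\[
\frac1{\omega_n(1-\hat\chi)}=\frac{1+\hat\chi}{\omega_n}+\frac{2\hat\chi^2}{\sigma|\xi|^2}+\hat\chi^2\left(\frac1{\omega_n(1-\hat\chi)}-\frac2{\sigma|\xi|^2}\right).
\]
The expression in parentheses is smooth and bounded, with bounded derivatives. All derivatives of $\hat\chi$ lie in $L^2$. So the last term is the transform of a bounded, rapidly decreasing function. Moreover, $\chi*\chi*\Gamma$ is bounded and equals $\Gamma$ for $|x|\ge2$. Thus $\cG f=f/\omega_n+K*f$, where $K$ is bounded and $K-2\Gamma/\sigma$ decreases rapidly at infinity.

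For $|w|\le|x|/2$ we have $|K(x-w)-2\Gamma(x)/\sigma|\le C(1+|w|)|x|^{1-n}$, which we integrate against $|f(w)|$. The region $|w|>|x|/2$ contributes $O(\|f\||x|^{-n})$ to both terms on the left of \eqref{E:green}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cell}]
The function $\cS_hv$ is continuous, is supported in $|x|\le2$, and is at most $\omega_da^d$. The set that defines it meets each vertical line in an interval. Comparing endpoints gives
\[
|\cS_hv-\cS_{h'}\tilde v|\le2\omega_na^n\big(\sup|v-\tilde v|+|h-h'|\big).
\]
Since $3(n-1)\ge n+2$, Lemma \ref{L:green} and \eqref{E:Q} give
\[
\|\cQ\cG f-\cQ\cG\tilde f\|\le C(\|f\|+\|\tilde f\|)^2\|f-\tilde f\|.
\]
For small $a$, the map $f\mapsto\cQ\cG f+\theta\cS_h\cG f$ is therefore a contraction, with ratio at most $1/2$, of the ball $\|f\|\le2\cdot3^{n+2}\omega_da^d$. Its fixed point $f_h$ satisfies $\|f_h-f_{h'}\|\le Ca^n|h-h'|$. It vanishes for $|h|\ge2$, because then $\cS_h0=0$. The function $\phi_h:=\cG f_h$ satisfies (1). If $a_0$ is small, then also $|\phi_h|\le1$ and
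\begin{equation}\label{E:lip}
|\phi_h(x)-\phi_{h'}(x)|\le\tfrac12(1+|x|)^{2-n}|h-h'|.
\end{equation}

Written as a double integral over $x$ and $x'=x+w$, the integral $\int\cQ\phi_h$ converges absolutely and has an antisymmetric integrand. So it vanishes, and \eqref{E:green} gives (2) with
\[
q(h):=\frac2\sigma\int f_h=\frac{2\theta}\sigma\int\cS_h\phi_h .
\]

For (3), we first claim that
\begin{equation}\label{E:cycle}
\iint\cS_h\phi_h\;\partial_h\phi_h\,dx\,dh=0.
\end{equation}
By (1), we may replace $\cS_h\phi_h$ by $\cM\phi_h$ and integrate over $|x|<T$, for any $T>2$. After symmetrizing, a pair $x,x'$ in this ball contributes $-\frac12\int\tau_{x'-x}(\delta_h)\,\partial_h\delta_h\,dh$, where $\delta_h=\phi_h(x')-\phi_h(x)$. This is zero, because $\delta_h=0$ for $|h|\ge2$. By Lemma \ref{L:green} and \eqref{E:lip}, the pairs with $|x|<T\le|x'|$ contribute $O(T^{n-1}T^{1-n}T^{2-n})$. Letting $T\to\infty$ proves the claim.

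Now fix the seed $A=B_a$ and move the interface, by setting $v_t:=t+\phi_{-t}$. Then $\cM v_t+\theta\cS_0v_t=0$. By \eqref{E:lip}, the map $t\mapsto v_t(x)$ is increasing and bi-Lipschitz. So each $X\in\R^d$ lies on the graph of $v_t$ for exactly one $t=t(X)$. Using \eqref{E:cycle}, a change of variables, and Fubini's theorem, we get
\begin{align*}
\iint\cS_h\phi_h\,dx\,dh&=\iint\cS_0v_t\;\partial_tv_t\,dx\,dt=\int_{\R^d}\big|\{Y\in A\cap B(X,1):t(Y)>t(X)\}\big|\,dX\\
&=\int_A\big|\{X\in B(Y,1):t(X)<t(Y)\}\big|\,dY.
\end{align*}
For $Y\in A$ we have $A\subset B(Y,1)$. The equation for $v_{t(Y)}$ thus shows that the last integrand equals $\omega_d/2-\theta|\{Y'\in A:t(Y')>t(Y)\}|$. The integral is therefore $(\omega_d|A|-\theta|A|^2)/2\ge W/2$, and (3) follows.
\end{proof}

\section{Probability estimates}\label{S:prob}

Let $H(t):=t\log t-t+1$ for $t\ge1$, and $H(t):=0$ for $t\le1$. Then
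\begin{equation}\label{E:integral}
\int_{\R^d}H\left(\frac1{|X|}\right)dX=\omega_d\left(\frac d{n^2}-\frac dn+1\right)=\frac{\omega_d}{n^2}.
\end{equation}
In the next lemma, $\Xi$ is either a Poisson process or a set of independently chosen lattice sites, and $\mu$ is its mean measure. In both cases $\mathbf E\exp(\sum_{\Xi}\varphi)\le\exp\int(e^\varphi-1)\,d\mu$ for $\varphi\ge0$. The sets in the lemma are not assumed to be nested.

\begin{lemma}\label{L:LD}
Let $V\to\infty$ and $\eps\to0$, and let $\cD$ be a family of sets with $\log\#\cD=o(V)$. Consider the event that for every $t\in(0,1]$ there is $D\in\cD$ with
\[
\mu(D)\le(t^d+\eps)V\qquad\text{and}\qquad\#(\Xi\cap D)\ge\left(\tfrac dn\,t^n-\eps\right)V.
\]
Its probability is at most $\exp(-(1-o(1))V/n^2)$.
\end{lemma}

\begin{proof}
Fix $0<t_1<\dots<t_m\le1$ and $b_1,\dots,b_m\ge0$. There are $e^{o(V)}$ choices for the corresponding sets $D_1,\dots,D_m$. Fix one choice, and put $\varphi:=\sum b_i1_{D_i}$ and $\varphi^*:=\sum b_i1_{B_{t_i}}$. Bounding each intersection by its member of smallest index gives
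\[
\int(e^\varphi-1)\,d\mu=\sum_{\emptyset\ne T\subset\{1,\dots,m\}}\mu\Big(\bigcap_{i\in T}D_i\Big)\prod_{i\in T}(e^{b_i}-1)\le\frac V{\omega_d}\int(e^{\varphi^*}-1)\,dX+o(V).
\]
On the event, $\sum_\Xi\varphi\ge\frac V{\omega_d}\int\varphi^*|X|^{-1}dX-o(V)$. By Markov's inequality the probability is at most
\[
\exp\left(-\frac V{\omega_d}\int_{B_1}\Big(\frac{\varphi^*}{|X|}-e^{\varphi^*}+1\Big)dX+o(V)\right).
\]
Now let $\varphi^*$ increase to $\log(1/|X|)$ on $B_1$, and apply \eqref{E:integral}.
\end{proof}

The second estimate is needed only for $d=3$. Given $r>0$, call a point of $\Pi$ {\it crowded} if another point of $\Pi$ lies within distance $3r$.

\begin{lemma}\label{L:crowded}
Let $K$ be a positive integer. If $\beta:=\lambda|B_{6r}|\le1$ and $\lambda|D|\le K\beta^{-1/2}$, then $D$ contains at least $K$ crowded points with probability at most $(e^e\beta^{1/4})^K$.
\end{lemma}

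\begin{proof}
Take a maximal family of disjoint pairs of points of $\Pi$, where each pair has diameter at most $3r$ and has a designated {\it root} in $D$. Suppose that there are $i$ pairs. Every crowded point of $D$ is within distance $6r$ of a root. On our event, at least $j:=\max(i,K-i)\ge K/2$ points other than the roots are therefore within distance $6r$ of a root. Counting the expected number of such configurations bounds the probability by
\[
\sum_{i\ge1}\frac{(\lambda|D|)^i}{i!}\frac{(i\beta)^j}{j!}\le\sum_{i\ge1}\frac{K^i\beta^{-j/2}}{i!}\,e^i\beta^j\le e^{eK}\beta^{K/4}.\qedhere
\]
\end{proof}

\section{Lower bound}\label{S:lower}

We make a ball grow. Since stable sets are open, a stable set $E\supset B_{r'}$ contains $B_{r''}$ provided that
\begin{equation}\label{E:step}
B_r\subset E\ \Longrightarrow\ \partial B_r\subset E\qquad\text{for all }r\in[r',r''].
\end{equation}
To check this near a point of $\partial B_r$, we use {\it tangent coordinates}, with origin at that point and vertical axis along the outer normal. If $B_r\subset E$ and $r$ is large, the height function satisfies
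\begin{equation}\label{E:sphere}
u(x)\ge\sqrt{r^2-|x|^2}-r\ge-|x|^2/r\qquad\text{for }|x|\le\sqrt r .
\end{equation}
We also use the Harris inequality, which states that increasing events of a Poisson process are positively correlated \cite[Theorem 20.4]{LP}.

\subsection{Growth by single seeds}

\begin{lemma}\label{L:single}
Let $d\ge3$. There are constants $c_0,\delta\in(0,1)$ and $r_0$ with the following property. Put $\rho(r):=(c_0r)^{1/n}$ if $d\ge4$, and $\rho(r):=(c_0r/\log r)^{1/2}$ if $d=3$. Let $r\ge r_0$ and $\big||z|-r\big|\le\delta$. Then any stable set containing $B_r\cup B(z,a)$ contains all points of $\partial B_r$ within distance $\rho(r)$ of $rz/|z|$.
\end{lemma}

\begin{proof}
Use tangent coordinates at $rz/|z|$, so that $z=(0,h)$ with $|h|\le\delta$. Suppose that $|v|\le\delta$ and $|x|\le1+a/2$. As $\delta\to0$ we have $\cM v(x)=O(\delta)$, whereas $\cS_zv(x)$ tends uniformly to $\frac12|B_a\cap B((x,0),1)|\ge c$. Fix $\delta$ so that (b) of Lemma \ref{L:slide} holds for all such $v$ and $x$.

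Write $\rho=\rho(r)$, and let $\Omega=\{|x|<2\rho\}$ and $\Omega'=\{|x|\le2\rho+1\}$. Put
\[
\psi(x):=\eta\int_{\max(|x|,a/2)}^{2\rho}\left(t^{1-n}+t^{-n}\right)dt,
\]
where $\eta=\eta_0$ if $d\ge4$, and $\eta=\eta_0/\log r$ if $d=3$. Then $\Delta\psi=\eta|x|^{-n-1}$ for $|x|>a/2$. If $\eta_0$ is a small constant, we have $|\psi|\le\delta/10$ on $\Omega'$, and \eqref{E:subharm} gives
\[
\cM\psi(x)\ge c\eta|x|^{-n-1}-C\eta^3|x|^{3-3n}\ge0\qquad\text{for }|x|>1+a/2 .
\]
For $|x|\le\rho$ we have $\psi\ge c\eta\rho^{2-n}$, and this exceeds $10\rho^2/r$ if $c_0$ is small.

Set $v_t:=\psi-10\rho^2/r-(1-t)\delta/2$. Then $|v_t|\le\delta$, and $u\ge-9\rho^2/r$ on $\Omega'$ by \eqref{E:sphere}. Since $\psi\le0$ outside $\Omega$, Lemma \ref{L:slide} applies. It gives $u>v_1>0$ for $|x|\le\rho$.
\end{proof}

For $r_0\le r'\le r''\le\infty$, consider the radii $r=r',r'+\delta,r'+2\delta,\ldots$ not exceeding $r''$. For each of them, cover the unit sphere by at most $C(r/\rho(r))^n$ caps of diameter $\rho(r)/(2r)$. The cone over a cap meets the shell $r\le|z|\le r+\delta$ in a set of volume at least $c\rho(r)^n$. Let $G(r',r'')$ be the event that each of these sets contains a point of $\Pi$. By Lemma \ref{L:single}, it implies \eqref{E:step} for any stable set containing the corresponding seeds.

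Let $g(z):=-\log(1-e^{-z})$. The Harris inequality gives
\[
-\log\Prob(G(r',r''))\le C\int_{r'-1}^{r''}\left(\frac r{\rho(r)}\right)^ng\big(c\lambda\rho(r)^n\big)\,dr .
\]
For $d\ge4$ this reads
\begin{equation}\label{E:G}
-\log\Prob(G(r',r''))\le C\lambda^{1-d}\int_{\lambda(r'-1)}^{\lambda r''}z^{d-2}g(cz)\,dz,
\end{equation}
and the integral over $(0,\infty)$ converges. For $d=3$ the integrand is $Cr\log r\cdot g(c\lambda r/\log r)$. The range $r\le\lambda^{-2}$ contributes at most $C\ell\int_0^\infty r\,g(c\lambda r/(2\ell))\,dr\le C\Phi$, and the range $r\ge\lambda^{-2}-1$ contributes $o(1)$. So for all $d\ge3$,
\begin{equation}\label{E:Gtotal}
\Prob(G(r_0,\infty))\ge e^{-C\Phi}\qquad\text{and}\qquad\Prob\big(G(r',\infty)\big)\to1\quad\text{uniformly for }r'\ge\lambda^{-2}.
\end{equation}

\begin{lemma}\label{L:nucleus}
Let $d\ge3$. If $I(2\lambda^{-3})\ge\exp(-(\beta+o(1))\Phi)$ as $\lambda\to0$, then $I(e^{t\Phi})\to1$ for every $t>\beta/d$.
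\end{lemma}

\begin{proof}
Let $L=e^{t\Phi}$, and split $\Pi$ into independent processes of intensities $\lambda'=(1-\eps)\lambda$ and $\eps\lambda$. The ball $B_{L/10}$ contains $L^{d-o(1)}$ disjoint balls of radius $2\lambda'^{-3}$. If $\eps$ is small, then with probability $1-o(1)$ the first process fills the inner half of one of them. By \eqref{E:Gtotal}, with probability $1-o(1)$ the second process enlarges this ball to radius $0.7L$, using only points of $B_L$. The enlarged ball contains $B_{L/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:order}]
The seeds cover $B_{r_0}$ with probability at least $\lambda^C$. By \eqref{E:Gtotal} and the Harris inequality, $I(2\lambda^{-3})\ge e^{-C\Phi}$. Now apply Lemma \ref{L:nucleus}.
\end{proof}

\subsection{Growth at the optimal density}
At radii of order $\lambda^{-1}$, the sharp constant requires many seeds to act together.

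\begin{proposition}\label{P:growth}
Let $d\ge4$ and $a\le a_0$, and fix $\gamma>n\sigma/W$ and $0<\kappa<1$. For small $\lambda$ there is an increasing event $F$, determined by $\Pi\cap B_{2/(\kappa\lambda)}$, such that
\[
\Prob(F)\ge\exp\left(-(1+o(1))\frac{\omega_d\gamma^d}{n^2}\lambda^{1-d}\right).
\]
On $F$, every stable set containing $B_{\kappa/\lambda}$ and $A(\Pi\cap B_{2/(\kappa\lambda)})$ contains $B_{1/(\kappa\lambda)}$.
\end{proposition}

\begin{proof}
Put $b:=\lambda^{-1/n}\ell^2$ and $T:=\lambda^{-1/(4d)}$. Cut the annulus $\kappa/(2\lambda)\le|X|<2/(\kappa\lambda)$ into shells whose thickness has order $1/\ell$. Cut each shell into {\it cells} $Z$ of diameter $O(b/\ell)$ and volume of order $(b/\ell)^n/\ell=\lambda^{-1}\ell^{n-1}$. Let
\[
j_Z:=\Big\lceil\int_Z\gamma|X|^{-1}dX\Big\rceil,
\]
which has order $\ell^{n-1}$. Define $F$ to be the event that $\Pi$ has a subset $\Pi'$ that consists of exactly $j_Z$ points in each cell, with all mutual distances at least $T^2$.

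\smallskip
{\it Step 1: the probability of $F$.}
By Stirling's formula, a Poisson variable of mean $m$ is at least $j$ with probability at least $e^{-mH(j/m)}/(3\sqrt j)$. We have $\sum j_Z=O(\lambda^{1-d})$ and $\min j_Z\to\infty$. By \eqref{E:integral}, the probability that every cell contains at least $j_Z$ points therefore satisfies the asserted bound.

Given the counts, select $j_Z$ points at random in each cell. They are independent and uniform, and we reveal them one at a time. At most $C\ell^nT^2$ selected points lie within distance $T^2$ of a given cell $Z$. They exclude a volume $O(\ell^nT^{2+2d})=o(|Z|)$. So each point keeps its distance from the earlier ones with conditional probability $1-o(1)$, and the separation costs a factor $\exp(-o(\lambda^{1-d}))$.

\smallskip
{\it Step 2: the interface near each seed.}
We use Proposition \ref{P:cell}. For $\eps>0$, set
\[
\bar q:=\int(q(h)-\eps)_+\,dh,\qquad\beta_\eps:=\int_{\eps\le|x|\le1-\eps}\big(\Gamma(x)-\Gamma(1)\big)\,dx.
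\]
Since $-\Delta(1-|x|^2)=2n$, we have $\beta_\eps\to1/(2n)$ as $\eps\to0$. By part (3) of the proposition, we can fix $\theta$ and then $\eps$ so that
\begin{equation}\label{E:margin}
\gamma\bar q\beta_\eps>\tfrac12 .
\end{equation}

Assume $F$. We verify \eqref{E:step} for $\kappa/\lambda\le r\le1/(\kappa\lambda)$. Use tangent coordinates at an arbitrary point of $\partial B_r$; we must show that $u(0)>0$. Put $\eta:=3b^2/r$, and note that $b^{2-n}=o(\eta)$ and $\eta=o(T^{2-n})$. By \eqref{E:sphere},
\begin{equation}\label{E:parabola}
u(x)\ge-(1+o(1))\frac{|x|^2}{2r}>-\eta\qquad\text{for }|x|\le2b+1 .
\end{equation}
Let $(x_i,h_i)$ be the points of $\Pi'$ with $\eps b\le|x_i|\le(1-\eps)b$ and $q_i:=q(h_i)-\eps>0$. They satisfy $|h_i|<2$, there are $O(\ell^{2n})$ of them, and $|x_i-x_j|\ge T^2/2$ for $i\ne j$.

Apply Lemma \ref{L:slide}, with $\Omega=B(x_i,b)$, to the functions $\phi_{h_i+s}(x-x_i)-s$ as $s$ decreases from $4$ to $2\eta$. The first of these is the constant $-4$. All of them are below $-\eta$ outside $\Omega$. Since $\theta<1$, part (1) of Proposition \ref{P:cell} gives (b) where the seed term is positive, and (a) where it vanishes. Taking $s=2\eta$ and using part (2), we find that
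\begin{equation}\label{E:inner}
u(x)\ge(q_i+\eps-o(1))\,\Gamma(T)\qquad\text{for }T\le|x-x_i|\le T+1 .
\end{equation}

\smallskip
{\it Step 3: superposition.}
Define
\[
U(x):=\sum_iq_i\left(\Gamma(x-x_i)+|x-x_i|^{1-n}\right),
\]
\[
\Omega:=\Big\{|x|<b,\ \min_i|x-x_i|>T+1\Big\},\qquad\Omega':=\Big\{|x|\le b+1,\ \min_i|x-x_i|\ge T\Big\}.
\]
On $\Omega'$ we have $0\le U=o(1)$. Since $\Delta|x|^{1-n}=(n-1)|x|^{-n-1}$, it follows from \eqref{E:subharm} and H\"older's inequality that, on $\Omega$,
\[
\cM U\ge\left(c-C\ell^{4n}T^{4-2n}\right)\sum_iq_i|x-x_i|^{-n-1}\ge0 .
\]
On the annulus in \eqref{E:inner}, the other seeds contribute $O(\ell^{2n}T^{4-2n})$ to $U$. So $U=(q_i+o(1))\Gamma(T)<u$ there.

In the coordinates $(x/b,y)$, the cells that meet $\{|x|\le b,\ |y|\le2\}$ have diameter $o(1)$. Each of them contains $(1+o(1))\gamma|Z|/r$ points of $\Pi'$. For $x=0$, and uniformly for $b\le|x|\le b+1$, the sum $U(x)$ is thus a Riemann sum:
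\[
U(x)=\frac{\gamma b^2}r\left(\bar q\int_{\eps\le|w|\le1-\eps}\Gamma\Big(\frac xb-w\Big)\,dw+o(1)\right).
\]
By the mean value property, $U(x)-U(0)=-(\gamma\bar q\beta_\eps+o(1))b^2/r$ for $b\le|x|\le b+1$. This is less than $u(x)$, by \eqref{E:margin} and \eqref{E:parabola}. Hence Lemma \ref{L:slide} applies to $v_t:=U-U(0)-(1-t)$, and gives $u(0)>0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:sharp}]
The Harris inequality gives
\[
I(2\lambda^{-3})\ge\lambda^C\,\Prob\big(G(r_0,\kappa/\lambda)\big)\,\Prob(F)\,\Prob\big(G(1/(\kappa\lambda),\lambda^{-3})\big).
\]
By \eqref{E:G}, the two events $G$ cost an arbitrarily small multiple of $\lambda^{1-d}$ in the exponent when $\kappa$ is small. Letting $\gamma$ decrease to $n\sigma/W$, we see that Lemma \ref{L:nucleus} applies with $\beta=d\,\Theta_d(W)$.
\end{proof}

\section{Upper bound}\label{S:upper}

Let $L=e^{t\Phi}$ for a fixed $t>0$. We use the following {\it merging process}, modeled on \cite{AL}. Begin with the single seeds centered at the points of $\Pi\cap B_L$. While two current droplets are at distance less than $2$, replace them by a droplet that contains both, and whose seed set is the union of theirs. We call the two old droplets the {\it parts} of the new one. The choice of the new droplet is specified below, and it is different for $d\ge4$ and for $d=3$.

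The union of the final droplets is stable, so it contains $[A(\Pi\cap B_L)]$. If $B_{L/2}$ becomes active, it therefore lies in one final droplet. By \eqref{E:iso}, this droplet has perimeter at least $cL^n$.

\subsection{Dimensions four and higher}

\begin{proof}[Proof of the upper bound in Theorems \ref{T:order} and \ref{T:sharp} for $d\ge4$]
The argument works for every $a>0$. For the seed set $S$ we use $E=[A(S)]$. This set lies in the convex hull of $A(S)$, and a step of \eqref{E:rule} preserves the connectedness of $E+B_1$. So it is a droplet. By \eqref{E:add}, no step increases the perimeter, and hence
\begin{equation}\label{E:budget}
\Per(E)\le W\#S .
\end{equation}
Put $R:=n\sigma/(\lambda W)$, $V:=\lambda\omega_dR^d$, and $N:=dV/n$. Then $WN=\sigma d\omega_dR^n$. By \eqref{E:iso} and \eqref{E:budget}, a droplet of the process with $j$ seeds satisfies
\begin{equation}\label{E:volume}
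|E|\le(1+o(1))\,\omega_dR^d\,(j/N)^{d/n}+R,
\end{equation}
uniformly in $j$.

Suppose that $B_{L/2}$ becomes active. Some final droplet then has more than $N$ seeds, so some droplet $E^*$ of the process has between $N$ and $2N$ seeds. By Lemma \ref{L:boundary}, it lies in one of at most $L^d$ fixed cubes $Q$ of side $(WN)^2$.

We claim that for every integer $1\le j\le N$, there are at most $1+\log_2j$ droplets of the process inside $E^*$ whose seed sets are disjoint and have total size $j$. If $E^*$ has exactly $j$ seeds, take it. Otherwise, pass to the larger part for as long as that part has more than $j$ seeds. We arrive at a droplet with more than $j$ seeds whose larger part has $j'\in(j/2,j]$ seeds. Take this part, and if $j'<j$, repeat the procedure in the other part with the target $j-j'<j/2$. This proves the claim.

Let $\cD$ be the family that Lemma \ref{L:cover} provides for $Q$, with $WN$ in place of $N$. Given $s\in(0,1]$, apply the claim with $j=\lfloor s^nN\rfloor$, and sum \eqref{E:volume} using the superadditivity of $j\mapsto j^{d/n}$. We obtain $D\in\cD$ with $\lambda|D|\le(s^d+o(1))V$ and $\#(\Pi\cap D)\ge s^nN-1$. Lemma \ref{L:LD} now gives
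\[
I(L)\le L^d\exp\left(-(1-o(1))V/n^2\right).
\]
Since $V/n^2=d\,\Theta_d(W)\lambda^{1-d}$, this tends to $0$ for $t<\Theta_d(W)$.
\end{proof}

\subsection{Dimension three}
When $d=3$, the bound \eqref{E:budget} is too weak by a factor of order $\ell$, and we use other droplets. Call a set {\it minimal} for $S$ if it minimizes $\Per$ among measurable sets $E$ with $A(S)\subset E\subset B_{2L}$.

\begin{lemma}\label{L:hull}
Let $E_1,E_2$ be droplets at distance less than $2$, with seed sets $S_1,S_2\subset B_L$. Suppose that each is either a single seed or minimal for its seed set. Then some droplet with seed set $S=S_1\cup S_2$ is minimal for $S$ and contains $E_1\cup E_2$.
\end{lemma}

\begin{proof}
The functional $\frac12\iint_{|x-y|<1}|f(x)-f(y)|$ is convex and continuous on the weakly compact convex set $\{1_{A(S)}\le f\le1_{B_{2L}}\}\subset L^2$. It therefore attains its minimum. It equals $\int_0^1\Per(\{f>s\})\,ds$, so a minimal set $E$ exists.

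If $E_i$ is minimal, then $\Per(E\cap E_i)\ge\Per(E_i)$, and \eqref{E:submod} shows that $E\cup E_i$ is minimal for $S$. So we may assume that $E\supset E_1\cup E_2$. By \eqref{E:add} and \eqref{E:remove}, the sets $\{m_E>0\}\setminus E$ and $(E\setminus A(S))\cap\{m_E\le0\}$ are null; the first lies in $B_{2L}$ by convexity. We may thus replace $E$ by $A(S)\cup\{m_E>0\}$, which still contains $E_1\cup E_2$. All the seeds lie in one component of $E+B_1$. If there were other components, deleting the part of $E$ inside them would decrease the perimeter.
\end{proof}

The next proposition bounds the cost of absorbing an isolated seed.

\begin{proposition}\label{P:capacity}
Let $d=3$, let $r$ be sufficiently large, and let $E$ be a droplet that is minimal for its seed set $S$. Suppose that $B(z,2r)\subset B_{2L}\setminus A(S)$, and that $z$ is at distance less than $a+2$ from $E$. Then there is a set $E'$ with $A(S\cup\{z\})\subset E'\subset B_{2L}$ and
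\[
\Per(E')\le\Per(E)+\frac C{\log r}.
\]
\end{proposition}

\begin{proof}
Translate so that $z=0$. No modification inside $B_{2r}$ can decrease $\Per(E)$. Comparison with $E\cup B_s$ gives $J(E,B_s\setminus E)\le\Per(B_s)$ for $s\le2r$. By Lemma \ref{L:boundary},
\begin{equation}\label{E:area}
B_s\cap\partial E\ \text{ meets at most }Cs^2\text{ unit cubes, for }1\le s\le2r-2 .
\end{equation}

Let $v(s):=|E\cap B_s|$. Some point of $B_{a+2}$ has $m_E>0$, so $v(a+3)\ge\omega_3/2$. For $a+3\le s\le r$, comparison with $E\setminus B_s$ gives $J(E\cap B_s,E^c)\le J(E\cap B_s,E\setminus B_s)$. With \eqref{E:iso}, this yields
\[
c\,v(s)^{2/3}\le\Per(E\cap B_s)\le2J(E\cap B_s,E\setminus B_s)\le2\omega_3\big(v(s)-v(s-1)\big).
\]
Thus $v(s)^{1/3}-v(s-1)^{1/3}\ge c$, and $v(s)\ge cs^3$. By \eqref{E:area}, the points of $B_s$ within distance $a$ of $\partial E$ have volume at most $Cs^2$. So there is a point $y$ with $|y|\le C$ and $B(y,a)\subset E$.

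Choose a smooth function $\zeta$ that equals $1$ on $B_{\sqrt r}$, vanishes outside $B_r$, and satisfies $|\nabla\zeta(x)|\le C/(|x|\log r)$. For $|s|\le1$, put $T_s(x):=x-s\zeta(x)y$. This is a diffeomorphism whose derivative is within $1/2$ of the identity, and its Jacobian is $j_s=1-s\,y\cdot\nabla\zeta$. The set $E':=T_1E$ contains $B_a$ and $A(S)$. Since $\Per(T_{-1}E)\ge\Per(E)$, it suffices to prove that
\begin{equation}\label{E:second}
\Per(T_1E)+\Per(T_{-1}E)-2\Per(E)\le C/\log r .
\end{equation}

Let $K$ be a mollification of $1_{B_1}$, supported in $B_2$. In three dimensions the Fourier transform of $1_{B_1}$ is $4\pi(\sin|\xi|-|\xi|\cos|\xi|)/|\xi|^3$, which is $O((1+|\xi|)^{-2})$. By Plancherel's theorem,
\begin{equation}\label{E:plancherel}
\Big|\iint f(x)\tilde f(x')\,\partial^\alpha K(x-x')\,dx\,dx'\Big|\le C\|f\|_2\|\tilde f\|_2\qquad\text{for }|\alpha|\le2,
\end{equation}
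uniformly in the mollification. Consider
\[
P_K(s):=\iint_{E\times E^c}K(T_sx-T_sx')\,j_s(x)\,j_s(x')\,dx\,dx',
\]
which converges to $\Per(T_sE)$ as the mollification is removed. Split the integral over pairs of unit cubes $Q\ni x$ and $Q'\ni x'$. A pair contributes only if both cubes are within bounded distance of each other and of $\partial E$.

The quantities $T_sx-T_sx'$, $j_s(x)$, and $j_s(x')$ are affine in $s$. Differentiate twice, and write $\zeta(x)-\zeta(x')=(\zeta(x)-\zeta_Q)-(\zeta(x')-\zeta_Q)$, where $\zeta_Q$ is a value of $\zeta$ on $Q$. The pair then contributes to $P_K''(s)$ a bounded number of terms
\[
\iint f(x)\tilde f(x')\,(\partial^\alpha K)(T_sx-T_sx')\,dx\,dx',\qquad|\alpha|\le2 .
\]
Here $f$ and $\tilde f$ are supported in $Q$ and $Q'$, and $\|f\|_\infty\|\tilde f\|_\infty\le C\sup|\nabla\zeta|^2$, the supremum being over the convex hull of $Q\cup Q'$. Change variables by $T_s$, and apply \eqref{E:plancherel} to each term. By \eqref{E:area}, each of the $O(\log r)$ relevant dyadic annuli contributes at most $C/\log^2r$. Hence $|P_K''|\le C/\log r$ on $[-1,1]$, and \eqref{E:second} follows.
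\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:order} for $d=3$]
Run the merging process with the droplets of Lemma \ref{L:hull}, and let $r:=\lambda^{-1/6}$. Give each crowded point weight $W$, and every other point weight $C_1/\ell$, where $C_1/\ell$ is the increment in Proposition \ref{P:capacity}. The weight of a droplet is the total weight of its seed set.

We claim that every droplet of the process, other than a single uncrowded seed, has perimeter at most its weight. If neither part is a single uncrowded seed, this follows by induction from \eqref{E:submod} and minimality. Two single seeds can merge only if both are crowded. So if one part is a single uncrowded seed, the other part is minimal, and Proposition \ref{P:capacity} completes the induction.

Let $N:=\eps\lambda^{-2}\ell^2$ for a small constant $\eps$. If $B_{L/2}$ becomes active, some droplet of the process has weight between $N$ and $2N$. Its perimeter is at most $2N$. By \eqref{E:iso} and Lemmas \ref{L:boundary} and \ref{L:cover}, it lies in one of $L^3e^{o(N)}$ fixed sets $D$ with $|D|\le CN^{3/2}$. For these sets,
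\[
\lambda|D|\le C_2\sqrt\eps\,N\ell,
\]
where $C_2$ does not depend on $\eps$.

Such a set $D$ must contain at least $N\ell/(2C_1)$ points of $\Pi$, or at least $N/(2W)$ crowded points. For small $\eps$, the Poisson tail bound shows that the first event has probability at most $e^{-cN\ell}$. The same bound holds for the second event by Lemma \ref{L:crowded}, in which $\beta$ is a constant multiple of $\lambda^{1/2}$. Since $N\ell=\eps\Phi$, we conclude that $I(L)\le L^3e^{-c\Phi}$.
\end{proof}

\section{Proof of Theorem \ref{T:lattice}}\label{S:lattice}

Write $\nu:=\#\cN=\omega_dk^d(1+O(1/k))$. Both parts of the theorem use the following version of the argument in \cite{AL}. Boxes have sides parallel to the axes, and distances between boxes are measured in $\ell^\infty$.

\begin{lemma}\label{L:boxes}
Suppose that each site of $\Z^d$ is marked with probability at most $e^{-\alpha}$, according to the initial states within distance $k$. Suppose that $\alpha/\log k\to\infty$ and $k\le L\le\exp(e^{\alpha/(4d)})$. Then with probability $1-o(1)$, the marked sites of $B_{2L}$ are covered by boxes at mutual distances at least $k^3$, each of which contains a marked site and has sides at most $2k^3\log L$.
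\end{lemma}

\begin{proof}
Start from the marked sites, and repeatedly replace two boxes at distance less than $k^3$ by the smallest box containing both. Let $m=\lceil\log L\rceil$. If the conclusion fails, then some box in this process has its longest side between $mk^3$ and $3mk^3$. Each slab of width $k^3$ across that side contains a marked site, and alternate slabs are independent. For a given box, this has probability at most $((3mk^3)^de^{-\alpha})^{m/2}\le e^{-\alpha m/4}$. There are at most $(CL)^{2d}$ boxes.
\end{proof}

For part (1), put
\[
\gamma_*:=\frac{n\sigma}{\omega_d},\qquad R:=\frac{\gamma_*k}p,\qquad V:=p\,\omega_dR^d,\qquad N:=\frac{dV}n,
\]
and $L=\exp(tk^dp^{1-d})$. Then $V/n^2=d\,\Theta_d(\omega_d)k^dp^{1-d}$. We also have $k=o(R)$, $R=o(k^2)$, and $\nu=o(N)$.

\begin{proof}[Proof of the upper bound in part (1)]
Activate the remaining sites one at a time, in the order $x_1,x_2,\ldots$, and join two of them if their distance is less than $2k$. Let $U$ be a union of components of $\{x_1,\dots,x_m\}$ for some $m$. Let $A_U$ be the set of initially active sites in $U+\cN$, and put $E:=U\cup A_U$. Let $\Per_k(E)$ count the neighboring pairs in $E\times E^c$. The set $E$ arises from $A_U$ by legal steps, and no step increases $\Per_k$. So $\Per_k(E)\le\nu\,\#A_U$.

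If $\tilde E$ is the union of the unit cubes centered at $E$, and $k'=k-\sqrt d$, then $\Per_k(E)\ge k'^{2d}\Per(\tilde E/k')$. Since $\nu N\sim\sigma d\omega_dk^{d+1}R^n$, we deduce from \eqref{E:iso} that
\begin{equation}\label{E:latticevol}
\#A_U\le s^nN\quad\Longrightarrow\quad\#E\le(s^d+o(1))\,\omega_dR^d,
\end{equation}
uniformly for bounded $s$.

Tile $\Z^d$ by cubes of side $k$, and let $D(U)\supset E$ be the union of the tiles within distance $k$ of $U$. For such a tile, the concentric cube $Z$ of side $7k$ contains at least $\nu/2$ sites of $E$. Cut $Z$ into boxes with sides between $k/(8d)$ and $k/(4d)$, and join each pair of sites of $Z$ through a chain of adjacent boxes, choosing the intermediate sites uniformly at random. Each neighboring pair is used $O(1)$ times on average. So $\#(Z\cap E)\,\#(Z\setminus E)$ is at most $C$ times the number of pairs in $Z$ counted by $\Per_k(E)$. Summing over the tiles gives
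\[
\#(D(U)\setminus E)\le Ck^{-d}\Per_k(E)\le C\#A_U .
\]
As $N=o(R^d)$, the implication \eqref{E:latticevol} holds with $D(U)$ in place of $E$.

Suppose that $B_{L/2}$ becomes active. Suppose first that $\#A_U<N$ for every final component $U$. Each component then has diameter at most $k^C$. If one of them meets $B_k$, consider its site with largest first coordinate, and otherwise consider the origin. The open half-ball of radius $k$ to the right of this site contains no $x_i$, so all its sites are initially active. This has probability at most $k^Cp^{ck^d}=o(1)$.

Otherwise, note that a step merges a bounded number of components and adds at most $\nu$ initial sites. So at some time there is a component $U^*$ with $N\le\#A_{U^*}\le CN$. The set $D(U^*)$ consists of at most $Cp^{-d}$ tiles, and these are connected by steps of bounded length in the tiling. Given one of these tiles, all the sets $D(U)$ with $U\subset U^*$ thus belong to a fixed family of size $\exp(Cp^{-d})=e^{o(V)}$.

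Along the sets $U=U^*\cap\{x_1,\dots,x_m\}$, the number $\#A_U$ increases from $0$ to at least $N$, in steps of at most $\nu$. By \eqref{E:latticevol}, the event of Lemma \ref{L:LD} occurs for this family. Hence
\[
I_k(L)\le o(1)+CL^d\exp\left(-(1-o(1))V/n^2\right),
\]
which tends to $0$ for $t<\Theta_d(\omega_d)$.
\end{proof}

\begin{proof}[Proof of the lower bound in part (1)]
By symmetry, the number of $y\in\cN$ with $|x+y|<|x|$ is $\nu/2-\Delta(x)$, where
\[
\Delta(x):=\tfrac12\,\#\left\{y\in\cN:|x\cdot y|\le|y|^2/2\right\}.
\]
Compare this count with a volume, and use $\int_{|w|<1}|w|^2dw=n\sigma$ in $\R^n$. This gives
\begin{equation}\label{E:deficit}
\Delta(x)\le\frac\nu2\left(\frac{\gamma_*k}{|x|}+\frac{Ck^3}{|x|^3}+\frac Ck\right)\qquad\text{for }|x|\ge k .
\end{equation}
Once all sites nearer to the origin are active, $x$ becomes active if its outer half-neighborhood $\{x+y:y\in\cN,\ x\cdot y\ge0\}$ contains at least $\Delta(x)$ initially active sites.

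Fix $\gamma>\gamma_*$ and a large constant $r_1$. Let $\Prob'$ be the product measure with density $\mu(x):=1$ for $|x|\le r_1k$, and $\mu(x):=\max(p,\gamma k/|x|)$ elsewhere. Since $1/k=o(p)$, the expected number of initially active sites in the outer half-neighborhood exceeds the right side of \eqref{E:deficit} by a fixed factor, for all $|x|>r_1k$. By Chernoff's bound, the requirement fails at $x$ with probability at most $e^{-cpk^d}\le e^{-ck}$.

Put $K:=k^{10d}$, and let $F$ be the event that the initial sites in $B_{2K}$ activate all of $B_K$. We have shown that $\Prob'(F)\to1$. A site with $p<\mu(x)<1$ contributes at most $pH(\mu(x)/p)+\mu(x)^2$ to the relative entropy $\mathrm{Ent}$ of $\Prob'$ with respect to $\Prob$. By \eqref{E:integral},
\[
\mathrm{Ent}\le(1+o(1))\frac{\omega_d\gamma^d}{n^2}k^dp^{1-d}+Ck^dp^{2-d}\log p^{-1}.
\]
The entropy inequality gives $-\log\Prob(F)\le(\mathrm{Ent}+\log2)/\Prob'(F)$. If $t>\Theta_d(\omega_d)$ and $\gamma$ is close to $\gamma_*$, independent trials therefore produce an active ball of radius $K$ inside $B_{L/2}$, with probability $1-o(1)$.

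It remains to spread this ball. Mark a site $x$ of $B_{0.9L}$ if, for some direction $e$, the set $\{x+y:y\in\cN,\ e\cdot y\ge0\}$ contains fewer than $p\nu/4$ initially active sites. There are at most $k^C$ such sets for each $x$, so Lemma \ref{L:boxes} applies with $\alpha=ck$. Enlarge each of its boxes by $3k^2$ on all sides, and call the sites outside the enlarged boxes {\it free}.

If $x\in B_{0.8L}$ is free and $B(x,k^2)$ is active, then $B(x,2k^2)$ becomes active, by \eqref{E:deficit}. The enlarged boxes are at mutual distances greater than $k$ and have sides $o(K)$. So the active ball contains $B(x,k^2)$ for some free $x$, and every free site of $B_{0.7L}$ is joined to $x$ by a nearest-neighbor path of free sites in $B_{0.8L}$. All these sites become active. Finally, each enlarged box that meets $B_{L/2}$ fills in lexicographic order, since half of the neighbors of any site precede it.
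\end{proof}

\begin{proof}[Proof of part (2)]
Let $\alpha:=\frac12\#\{y\in\cN:y_1=0\}$, which has order $k^{d-1}$. A site outside a box has at most $\nu/2-\alpha$ neighbors in it. Mark the sites that have at least $\alpha$ initially active neighbors. If $kp$ is small, a site is marked with probability at most $(e\nu p/\alpha)^\alpha\le e^{-\alpha}$.

Apply Lemma \ref{L:boxes} with $L=\exp(e^{\alpha/(4d)})$. The union of the boxes and the initial set activates no further site. The origin belongs to this union with probability at most $p+(Ck^3\log L)^de^{-\alpha}=o(1)$. By monotonicity, the origin is no more likely to become active for smaller $L$.
\end{proof}

\end{document}
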